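\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\HSb}{\overline{\mathit{HS}}}
\newcommand{\HMb}{\overline{\mathit{HM}}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\Rt}{\tilde{\mathcal{R}}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\begin{abstract}
For every three-manifold with a self-conjugate spin$^c$ structure, we compute the bar version of $\Pin$-monopole Floer homology from an explicit square matrix of size $2^{b_1}$, built out of the triple cup product and the Rokhlin invariants. We also prove that the triple cup product matters only modulo $4$, and that $4$ cannot be replaced by $2$.
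\end{abstract}

\title[An explicit complex for $\HSb$]{An explicit complex for the bar version of $\mathrm{PIN}(2)$-monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be a closed, connected, oriented three-manifold with $b_1(Y)=n$, and let $\spin$ be a self-conjugate spin$^c$ structure. Among the $\Pin$-monopole Floer groups constructed by F.~Lin \cite{Lin1}, the one built from the reducible solutions is $\HSb_*(Y,\spin)$. It is a graded module over
\[
\Rin=\F[V,Q]/Q^3,\qquad \F=\Z/2,\quad \deg V=-4,\quad \deg Q=-1.
\]
The main theorem of \cite{Lin2} says that, up to a grading shift, this module depends only on the integral triple cup product $\cup^3_Y$ and on the Rokhlin invariants $\mu(\mathbf s)$ of the $2^n$ spin structures inducing $\spin$. It does not identify the module. For general $Y$, what \cite{Lin2} provides is a spectral sequence whose first differential is known.

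For the ordinary group $\HMb_*$ the corresponding computation has been completed. It is due to Kronheimer and Mrowka in characteristic zero \cite{KM}, to Lidman over $\F$ in the Heegaard Floer setting \cite{Lid}, and to Lin and Miller Eismeier over $\Z$ \cite{LME}. We know of no such result for $\HSb_*$, and the purpose of this paper is to prove one.

\medskip
We first encode the topological data. Fix a spin structure $\mathbf s_0$ inducing $\spin$ and a basis $\mathbf x_1,\dots,\mathbf x_n$ of $H^1(Y;\Z)$, with dual coordinates $\lambda_1,\dots,\lambda_n$. A \emph{triple} is an element $\tr=(i,j,k)$ of $\{0,\dots,n\}^3$ whose non-zero entries are distinct and form a non-empty set $I$, its \emph{support}. A \emph{presentation} of $(Y,\spin)$ is a list of triples $\tr_1,\dots,\tr_N$, with supports $I_1,\dots,I_N$, such that
\begin{equation}\label{pres}
\cup^3_Y=\sum_{ijk\neq0}\lambda_i\wedge\lambda_j\wedge\lambda_k,\qquad
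\mu\Big(\mathbf s_0+\sum\lambda_i\mathbf x_i\Big)-\mu(\mathbf s_0)=\sum\lambda_i\lambda_j\lambda_k \pmod 2 .
\end{equation}
The sums on the right run over the list, repetitions are allowed, and $\lambda_0=1$. Presentations exist because the Rokhlin map is cubic with leading part $\cup_Y^3$ modulo $2$ (\cite{Tur}, \cite[Proposition 1]{Lin2}).

Our coefficients lie in the graded algebra
\[
W=\F\langle U,Q\rangle/(QU+UQ+Q^3),\qquad \deg U=-2 .
\]
It has a basis of monomials $U^pQ^q$, and we call $2p+q$ the \emph{weight} of such a monomial. Put $\bar U=U+Q^2$, so that $QU=\bar UQ$. The elements $Q^2$ and $V=U\bar U$ are central. We adjoin variables $a_1,b_1,\dots,a_n,b_n$ of degree zero, which commute with each other and with $U$, and satisfy $Qa_i=b_iQ$ and $Qb_i=a_iQ$.

Consider matrices $D$ acting on a basis $e_S$ indexed by the subsets $S\subset\{1,\dots,n\}$. We require the entry $D_{TS}$ to vanish unless $T\subset S$, and to be a sum of \emph{terms} $fw$. Here $f$ is a monomial of $W$, and the \emph{word} $w$ contains exactly one of $a_i,b_i$ for each $i\in S\setminus T$ and no other letters. The starting point is
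\[
D_0=Q+\sum_i(a_i+b_i)\epsilon_i ,
\]
where $\epsilon_ie_S=e_{S\setminus i}$ if $i\in S$ and $\epsilon_ie_S=0$ otherwise. From any $D$ we obtain further matrices by discarding terms:
\begin{itemize}
\item $X_0$ keeps the terms of odd weight;
\item $X_i$, for $i\geq1$, keeps the terms whose word contains $a_i$, together with the terms of odd weight in the rows $T\ni i$;
\item $\Theta$ keeps the terms whose weight is $2$ or $3$ modulo $4$.
\end{itemize}
Given a triple $\tr=(i,j,k)$ with support $I$, let $\Pi$ be the projection onto the span of the $e_S$ with $I\subset S$. Define $\Phi_\tr D$ by replacing the entries $D_{TS}$ with $I\subset S$ and $I\not\subset T$ by the corresponding entries of
\begin{equation}\label{rec}
D\,\Pi\,(U+\Theta X_0)+X_iX_jX_k .
\end{equation}

\begin{thm}\label{main}
Let $\tr_1,\dots,\tr_N$ be a presentation of $(Y,\spin)$, and let $\bar D$ be the matrix obtained from $\Phi_{\tr_N}\cdots\Phi_{\tr_1}D_0$ by setting all $a_i$ and $b_i$ equal to $1$. Give $e_S$ the degree
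\[
g_S=|S|-2\,\#\{r: I_r\subset S\}.
\]
Then, up to an overall grading shift, $\HSb_*(Y,\spin)$ is isomorphic as a graded $\Rin$-module to the homology of
\[
\bigoplus_S e_S\,W[V^{-1}],\qquad dx=\bar Dx+xQ ,
\]
on which $Q$ and $V$ act by right multiplication.
\end{thm}

Our second result weakens the hypothesis of \cite[Theorem 1]{Lin2} from an equality of integral forms to a congruence, with the best possible modulus.

\begin{thm}\label{modfour}
Suppose that for two pairs $(Y_0,\spin_0)$ and $(Y_1,\spin_1)$ we are given:
\begin{itemize}
\item an isomorphism $\varphi:H^1(Y_0;\Z)\otimes\Z/4\to H^1(Y_1;\Z)\otimes\Z/4$ preserving the triple cup products modulo $4$;
\item an affine bijection between the spin structures inducing $\spin_0$ and those inducing $\spin_1$, with linear part $\varphi$ modulo $2$, preserving the Rokhlin invariants up to a constant.
\end{itemize}
Then $\HSb_*(Y_0,\spin_0)$ and $\HSb_*(Y_1,\spin_1)$ are isomorphic graded $\Rin$-modules, up to a shift. The statement is false with $2$ in place of $4$, already for $b_1=3$.
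\end{thm}

Since the Rokhlin map determines $\cup^3_Y$ modulo $2$ and $\HSb_*$ is defined over $\F$, one might expect the Rokhlin map alone to determine $\HSb_*$. The last sentence of Theorem \ref{modfour} shows that it does not.

\medskip
The proofs start from Lin's result that $\HSb_*$ depends only on the class of the family of Dirac operators in quaternionic $\mathrm K$-theory. We replace this family by a direct sum with one summand for each triple. Each summand is a version of the standard family over $SU(2)$ from \cite[Chapter 34]{KM}. For this sum the relevant moduli spaces can be written down: each triple imposes one linear condition on a projective space. The class $u$ dual to this condition satisfies $u^4=V^2$, which explains the number $4$. Formula \eqref{rec} is a chain-level expression for imposing one more condition.

Several of the tools have been used elsewhere. Lidman \cite{Lid} also changes the cup product one monomial at a time. Letting chains on spaces of broken trajectories act on a coefficient module goes back to Barraud and Cornea \cite{BC}. The relations among chains on $\Pin$ are those used by Stoffregen \cite{Sto}, and we package them as a twisting cochain in the sense of Brown \cite{Bro}. Related computations with $\Pin$-equivariant Euler classes appear in Baraglia's work on four-manifolds \cite{Bar}.

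\medskip
\textit{Plan of the paper.} Section \ref{model} constructs the model family. In Section \ref{finite} we determine its moduli spaces and prove the first part of Theorem \ref{modfour}. Theorem \ref{main} is proved in Section \ref{recursion}. Section \ref{examples} contains computations, one of which completes the proof of Theorem \ref{modfour}. Results of \cite{Lin2} are numbered as in its arXiv version.

\section{A model for the family of Dirac operators}\label{model}

Identify the torus $\T$ of flat connections with $(\R/2\pi\Z)^n$ by the holonomies $\theta_i$ relative to $\mathbf s_0$, and set $y_i=\cot(\theta_i/2)\in\R\cup\infty$. Conjugation is the map $y\mapsto-y$. We label a fixed point by the set $S=\{i:y_i=0\}$; it is the spin connection of $\mathbf s_0+\sum_{i\in S}\mathbf x_i$.

The group $G=\Pin=S^1\cup\jmath S^1$ acts on $\Hq=\mathbb C^2$ on the left. It acts on $\T$ and on $\R^3$ through $G/S^1$, by $y\mapsto -y$. A quaternionic family of self-adjoint operators over $\T$ is one that is equivariant for $G$, and it has a class in $\KQ^1(\T)$. We use three facts.
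\begin{enumerate}
\item[(K1)] The stable splitting of $\T$ decomposes $\KQ^1(\T)$ into summands indexed by the non-empty subsets $J\subset\{1,\dots,n\}$. The summand of $J$ is pulled back from the smash product of the circles in $J$. It is $\Z/2$ for $|J|=1,2$ and $\Z$ for $|J|=3$ \cite[Lemma 1]{Lin2}.
\item[(K2)] The Chern character of the Dirac family is $\cup^3_Y\in H^3(\T)$, up to a universal sign \cite[Lemma 35.1.2]{KM}.
\item[(K3)] The mod $2$ spectral flow of the Dirac family between two fixed points is the difference of their Rokhlin invariants \cite[proof of Theorem 1]{Lin2}.
\end{enumerate}

\medskip
\textbf{Elementary families.} Let $\rho$ be a linear identification of $\R^3$ with the traceless hermitian endomorphisms of $\Hq$, with $\rho(y)^2=|y|^2$. Then $\jmath\rho(y)=\rho(-y)\jmath$. For $p\in S^2$, let $\ell_p$ and $\ell_p^\perp$ be the $+1$ and $-1$ eigenlines of $\rho(p)$. Fix a smooth non-decreasing function $\kappa$ with $\kappa(x)=x$ for $x\le 3/4$ and $\kappa(x)=1$ for $x\geq2$. For $y=|y|p\in\R^3$, consider the operator on $\bigoplus_{q\in\Z}\Hq_q$ which acts on the $q$th copy of $\Hq$ as
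\[
q+\tfrac14+\tfrac12\kappa(|y|)\rho(p).
\]
For $|y|\geq2$, its eigenspace with eigenvalue $q+\frac34$ is the sum of $\ell_p\subset\Hq_q$ and $\ell_p^\perp\subset\Hq_{q+1}$, which is canonically $\Hq$. In the resulting trivialization the family is constant, so it extends to a quaternionic family over $\R^3\cup\infty$. We interpolate between the two product connections. The change of trivialization depends only on $p$, so along every ray the family is diagonal in a parallel frame.

After subtracting $\frac14$, the family is invertible away from $y=0$, and near $y=0$ it equals $\frac12\rho(y)$ on $\Hq_0$. It therefore generates $\mathrm K^1(S^3)$. Replacing $\rho$ by $-\rho$ changes the sign of its class.

For a triple $\tr=(i,j,k)$, let $L^\tr$ be the pullback of this family under
\[
y_\tr=(y_i,y_j,y_k):\T\to\R^3\cup\infty,\qquad y_0=0 .
\]
Its mod $2$ spectral flow from $\mathbf s_0$ is the function $\lambda_i\lambda_j\lambda_k$. Its Chern character is $\pm\lambda_i\wedge\lambda_j\wedge\lambda_k$ if $ijk\ne0$, and zero otherwise. We choose $\rho$ so that this sign is the one in (K2).

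\begin{prop}\label{class}
If $\tr_1,\dots,\tr_N$ is a presentation of $(Y,\spin)$, then the Dirac family and $\bigoplus_rL^{\tr_r}$ have the same class in $\KQ^1(\T)$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the sum of the summands in (K1) with $|J|\le3$. A family $L^\tr$ with support $J$ generates the summand of $J$. This is seen from the spectral flow if $|J|\le2$, and from the class in $\mathrm K^1$ if $|J|=3$. Square-free monomials are linearly independent as functions on $\F^n$, so an element of $\mathcal N$ is determined by its Chern character and its mod $2$ spectral flows. By (K2), (K3) and \eqref{pres}, it remains to show that the Dirac class lies in $\mathcal N$.

Given a spin three-manifold with a map to $T^n=K(\Z^n,1)$, we can twist its Dirac operator by the flat line bundles of $T^n$. This defines a homomorphism
\begin{equation}\label{bordism}
\Omega_3^{\mathrm{Spin}}(T^n)\to\KQ^1(\T).
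\end{equation}
Indeed, for a boundary the orthogonal Calder\'on projectors $P$ form an equivariant family, and differ from the positive spectral projections by compact operators. The bounded transform of the Dirac family is then linearly homotopic to the invertible family $2P-1$.

By the stable splitting of $T^n$, the domain of \eqref{bordism} is generated by manifolds mapping to coordinate subtori of dimension at most three. Their families are pulled back from the corresponding quotients of $\T$, and so lie in $\mathcal N$.
\end{proof}

Fix a large integer $M$. Let $L_0$ be a quaternionic finite rank modification of the spin Dirac operator with $\ker L_0=\Hq^M$, regarded as a constant family. Our model is
\[
L=L_0\oplus L^{\tr_1}\oplus\dots\oplus L^{\tr_N}.
\]
It has the same class as the Dirac family. It also has the same eigenvalue asymptotics, so the two families are of the same type $S_*(H:H_1)$ in the sense of \cite[Chapter 33]{KM}.

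\section{Reduction to finite dimensions}\label{finite}

\textbf{Coupled Morse homology.} We write $C_*(X)$ for the geometric chain complex of \cite{Lin1}. It is generated over $\F$ by isomorphism classes of maps to $X$ from $\delta$-chains, a class of stratified spaces which includes compact manifolds with corners. Disjoint union is addition. A chain is \emph{small} if its image is covered by a chain of lower dimension, and a small chain with small boundary is set to zero. In particular $C_d(X)=0$ for $d>\dim X+1$. We take the following from \cite{Lin1} and \cite{Lin2}.
\begin{enumerate}
\item[(F1)] $C_*(X)$ computes $H_*(X;\F)$, even if only chains transverse to a given countable collection are allowed. For a free involution $\jmath$, the invariant subcomplex $C_*(X)^\inv$ and its subcomplex $(1+\jmath)C_*(X)$ both compute $H_*(X/\jmath;\F)$.
\item[(F2)] Fix a quaternionic family $L$, an invariant connection and an invariant Morse function on $\T$. The critical manifolds are the projectivized eigenspaces at the critical points. A trajectory is a Morse trajectory $\gamma$ together with a non-zero solution of $\nabla_t\phi+L\phi=0$ along it, up to scale. For regular data, the Floer complex is the sum of the chain complexes of the critical manifolds. Its differential is the boundary plus the fiber products with the compactified moduli spaces. The homology of its invariant subcomplex depends only on $[L]\in\KQ^1(\T)$, and is $\HSb_*(Y,\spin)$ for the Dirac family \cite[Proposition 5]{Lin2}.
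\item[(F3)] $Q$ acts as the connecting map $[(1+\jmath)x]\mapsto[\partial x]$ of the Gysin sequence. The filtration by Morse index \cite[Proposition 6]{Lin2} shows that $\HSb_*$ is a finitely generated module over $\Rt=\Rin[V^{-1}]$.
\end{enumerate}
We leave the transversality collections in (F1) out of the notation, and enlarge them when needed.

The eigenspaces in \cite{Lin2} are quaternionic lines, whereas we will use one large eigenspace. This does not change the homology. The Morse--Bott theory of \cite{Lin1} allows eigenspaces of any dimension, so an equivariant continuation map to generic data is a quasi-isomorphism of the full complexes. By the Gysin sequence, $Q$ then acts invertibly on the invariant homology of its cone. Since $Q$ is nilpotent, that homology vanishes.

A finitely generated graded $\Rt$-module is a sum of shifts of the modules $\Rt/Q^i$, $1\le i\le 3$. The multiplicities are determined by the ranks of $1,Q,Q^2$ on four consecutive degrees. Hence \emph{it suffices to identify $\HSb_*$, with its action of $Q$, in six consecutive degrees}.

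\medskip
\textbf{The moduli spaces of the model.} We use the Morse function $-\sum\cos\theta_i$, whose downward flow is $\dot y_i=y_i$. The point $S$ has index $|S|$. For $T\subsetneq S$, let $\M(S,T)$ be the space of broken trajectories from $S$ to $T$. Its components $\M_w$ are indexed by words, where $a_i$ records $y_i>0$ and $b_i$ records $y_i<0$. Each is a permutohedron of dimension $|S\setminus T|-1$.

Say that $r$ is \emph{crossed} if $I_r\subset S$ and $I_r\not\subset T$. In that case $y_{\tr_r}$ runs along a ray, whose direction defines an equivariant map $p_r:\M(S,T)\to S^2$. If $r$ is not crossed, $y_{\tr_r}$ is constantly $0$ or $\infty$.

Let $\Sph$ be the unit sphere of $\Hq^M$, let $\PP=\Sph/S^1$, and put
\[
Z(S,T)=\{(\gamma,[v])\in\M(S,T)\times\PP \;:\; v_r\in\ell_{p_r(\gamma)}\text{ for all crossed }r\}.
\]
Let $\CC=\bigoplus_SC_*(\PP)$, with the points of the summand $S$ in degree $g_S$. Its differential is the boundary plus the maps $\sigma\mapsto\sigma\times_\PP Z(S,T)$ from the summand $S$ to the summand $T$.

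\begin{prop}\label{middle}
After a grading shift, $\HSb_d(Y,\spin)\cong H_d(\CC^\inv)$ for $n\le d\le4M-2N-2$, compatibly with $Q$.
\end{prop}

\begin{proof}
Write $\phi=v+\phi^\perp$, where $v$ is the component in $\ker L_0=\Hq^M$. Let $\pi_rv$ be the projection of $v_r$ to $\ell^\perp_{p_r}$, placed in the copy $\Hq_0$ of the $r$th elementary summand. Fix a non-zero bump function $\chi\geq0$ supported in $(\frac14,\frac34)$. We use the equation
\begin{equation}\label{flow}
\nabla_t\phi+L\phi+\sum_r\chi(|y_{\tr_r}|)\,\pi_rv+E\phi^\perp=0 ,
\end{equation}
where $E$ is a small equivariant family of smoothing operators, vanishing on a fixed small neighborhood of the critical points. This has the form allowed in (F2). The self-adjoint part of the new terms is added to $L$. The skew-adjoint part is added to the connection, after multiplying it by an invariant one-form equal to $1$ on the flow.

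We first find the bounded solutions. Along $\gamma$, the operator $L$ is diagonal in a parallel frame. Outside $\ker L_0$ its eigenvalues stay away from zero, with one exception for each crossed $r$. The exception is the eigenvalue $\frac14-\frac12\kappa$ on $\ell^\perp_{p_r}\subset\Hq_0$, which passes from positive to negative. Let $\Lambda\le0$ be its primitive vanishing at the crossing time. Up to translation in $t$, the functions $\Lambda$ and $\chi$ do not depend on $\gamma$.

Suppose that $\phi$ is bounded, and regard $h=-E\phi^\perp$ as an inhomogeneous term. The oscillation of $v$ is at most $\|h\|_{L^1}$. The same bound holds for the parts of $\phi$ on which $L$ stays positive or stays negative. The exceptional component $\phi_r$ satisfies
\[
(e^\Lambda\phi_r)'=e^\Lambda(h_r-\chi\,\pi_rv).
\]
Integrating over $\R$ gives $\sup|\pi_rv|\le C\|h\|_{L^1}$. Integrating from $-\infty$ before the crossing time, and from $+\infty$ after it, gives a similar bound on $\phi_r$. Thus $\sup\|\phi^\perp\|\le C\|h\|_{L^1}$, with $C$ independent of $\gamma$.

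The time that $\gamma$ spends in the support of $E$ is uniformly bounded. For small $E$ it follows that $\phi^\perp=0$ and $h=0$. So the bounded solutions are exactly the constants $v$ with $v_r\in\ell_{p_r}$ for all crossed $r$. Their complex dimension is $2M$ minus the number of crossings. This is the index, so they are cut out transversely.

A trajectory from an eigenvalue $\le0$ to an eigenvalue $\geq0$ is bounded, so both eigenvalues are zero. Hence the critical manifolds with negative eigenvalue span a subcomplex, and so do those with non-positive eigenvalue. The compactified moduli spaces between the zero eigenspaces are the $Z(S,T)$, and the subquotient is $\CC$.

The other moduli spaces can be made regular by the choice of $E$. Any other trajectory over a non-constant $\gamma$ has $\phi^\perp\neq0$ at some time at which $E$ is free to vary, and $\gamma$ is disjoint from its conjugate. So $E\phi^\perp$ can be varied arbitrarily there. By unique continuation, the universal moduli space is regular and its two evaluation maps are jointly submersive. The same holds over constant $\gamma$ without perturbation. Consecutive spaces $Z$ are transverse, because they constrain different coordinates. The Sard--Smale theorem now gives regularity for generic $E$.

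Finally, the dimension of $Z(S,T)$ shows that the $g_S$ are the correct relative gradings, and $-2N\le g_S\le n$. Over the point $S$, the negative eigenvalues contribute homology in degrees at most $g_S-2$. The positive ones contribute in degrees at least $g_S+4M$. The two long exact sequences give the result.
\end{proof}

\medskip
\textbf{Dependence modulo four.} We can now compare two presentations which differ by four equal triples.

\begin{proof}[Proof of Theorem \ref{modfour}, first part]
The map $GL_n(\Z)\to GL_n(\Z/4)$ is onto. So we may choose bases and base spin structures in which the Rokhlin polynomials agree and the cup products are congruent modulo $4$. A presentation of $Y_1$ is then obtained from one of $Y_0$ by appending blocks of four equal triples. It suffices to show that appending one block $\tr,\tr,\tr,\tr$ does not change $H_d(\CC^\inv)$ or the action of $Q$ when $d$ is far from $0$ and from $4M$.

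Let $I$ be the support of $\tr$, and let $p$ be its direction map. Before appending, $\CC$ is the cone of a map $B:\CC'\to\CC''$, where $\CC'$ collects the summands with $I\subset S$ and $\CC''$ the others. For $I\subset S$ and $I\not\subset T$, the map $p$ and the projection to $\PP$ send $Z(S,T)$ to $S^2\times\PP$. Given an invariant chain $\Omega$ in $S^2\times\PP$ transverse to these maps, define $B_\Omega$ like $B$, using $Z(S,T)\times_{S^2\times\PP}\Omega$ in place of $Z(S,T)$. The boundary of this fiber product gives
\[
\partial B_\Omega+B_\Omega\partial=B_{\partial\Omega}.
\]
Consider the invariant submanifolds
\[
\Omega_1=\{v_{N+1},\dots,v_{N+4}\in\ell_p\},\qquad \Omega_2=\{v_{N+1}=v_{N+2}=0\}.
\]
The complex of the longer list is the cone of $B_{\Omega_1}$.

Over $(S^2\times\Sph)/G$ we have a splitting $\Hq=\ell\oplus\ell^\perp$ of real vector bundles. The total Stiefel--Whitney class of $\Hq$ is $1+V$. Both summands have $w_1=Q$, because $\jmath$ is antilinear. Put $u=w_2(\ell^\perp)$. The Whitney formula gives $w_2(\ell)=u+Q^2$, and so
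\begin{equation}\label{euler}
V=u^2+Q^2u,\qquad V^2=u^4+Q^4u^2=u^4 .
\end{equation}
The quotients of $\Omega_1$ and $\Omega_2$ are dual to $u^4$ and $V^2$. By (F1), $\Omega_1+\Omega_2$ bounds a transverse invariant chain. Thus the cones of $B_{\Omega_1}$ and $B_{\Omega_2}$ are equivariantly isomorphic.

Now $B_{\Omega_2}=B\nu$, where the chain map $\nu:\CC'\to\CC'$ is intersection with $\{v_{N+1}=v_{N+2}=0\}$. On each summand, $\nu$ induces $V^2:H_d(\PP/\jmath)\to H_{d-8}(\PP/\jmath)$, which is an isomorphism for $8\le d\le4M-2$. So the equivariant chain map $(\nu,1)$ from the cone of $B\nu$ to the cone of $B$ is an isomorphism on invariant homology, except within a distance of $0$ and $4M$ that is independent of $M$.
\end{proof}

\section{The recursion}\label{recursion}

\textbf{Cubes.} We enlarge the class of matrices from the introduction. A \emph{cube} consists of bounded graded vector spaces $C_S$ and a matrix $D$ of degree $-1$ satisfying
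\[
D^2=Q^2 .
\]
Its entries are finite sums of terms $\psi\otimes fw$, where $\psi:C_S\to C_T$ is linear and $f,w$ are as before. For example, $D_0$ is a cube with $C_S=\F$ in degree $|S|$. The total complex of a cube is
\[
\Tot(C)=\bigoplus_SC_S\otimes W,\qquad dx=\bar Dx+xQ,
\]
where the bar means that $a_i=b_i=1$. Right multiplication by $U$ is a null-homotopy of $Q^3$, so the homology is an $\Rin$-module. The algebra $W$ is a free right $\F[V,Q]$-module on $1$ and $U$, and $[Q,U]=Q^3$. Therefore
\begin{equation}\label{HW}
H(W,[Q,\,\cdot\,])=\Rin .
\end{equation}

A morphism of cubes is a matrix of the same shape, of degree zero, which intertwines the two matrices $D$. The terms of weight zero in $D_{SS}$ make each $C_S$ a chain complex. We call a morphism an \emph{equivalence} if its diagonal terms of weight zero are quasi-isomorphisms. Filtering by $|S|$ and then by weight shows that an equivalence induces an isomorphism on the homology of $\Tot$. These filtrations are finite in each degree.

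The definitions of $X_i$, $\Theta$ and $\Phi_\tr$ apply to cubes. We let $\Phi_\tr$ lower the grading of $C_S$ by two when $I\subset S$.

\begin{lemma}\label{functor}
$\Phi_\tr$ takes cubes to cubes and equivalences to equivalences.
\end{lemma}

\begin{proof}
Assign $1\in\F$ to the terms kept by $X_i$, and $0$ to the others. This assignment is additive under composition $S\to S'\to S''$. The only case needing comment is $i\in S'\setminus S''$. There, moving the word of the left factor past the monomial of the right factor exchanges $a_i$ and $b_i$ exactly when that monomial has odd weight. So $D\mapsto X_i$ comes from a derivation which kills $Q^2$, and
\[
[D,X_i]=0\qquad(0\le i\le n).
\]
Multiply the part of weight $q$ of the equation $D^2=Q^2$ by $\binom q2$, and sum over $q$. Since $\binom{x+y}2=\binom x2+\binom y2+xy$, we get $[D,\Theta]=X_0^2+Q^2$. Also $[D,U]=Q^2X_0$. Hence $\hat U=U+\Theta X_0$ satisfies
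\[
[D,\hat U]=X_0^3 .
\]

Decompose the cube according to whether $I\subset S$ or not. For $i\geq1$, the matrix $X_i$ vanishes on the columns $S\not\ni i$ and agrees with $X_0$ on the rows $T\ni i$. So
\[
D=\begin{pmatrix}D'&0\\B&D''\end{pmatrix},\qquad X_iX_jX_k=\begin{pmatrix}(X_0')^3&0\\A&0\end{pmatrix},
\]
and $\Phi_\tr$ replaces $B$ by $B^+=B\hat U'+A$. From $D''B=BD'$ and $[D,X_iX_jX_k]=0$ we obtain
\[
D''B^++B^+D'=B[D',\hat U']+B(X_0')^3=0 .
\]
Thus $\Phi_\tr D$ is a cube.

The mapping cone of a morphism is a cube. The operation $\Phi_\tr$ preserves its triangular form and its diagonal entries. This gives a morphism between the new cubes with the same diagonal entries as the given one.
\end{proof}

\medskip
\textbf{The geometric cube.} Let $s,s'\in C_1(G)$ be the two half circles joining $1$ to $-1$. Which one is called $s$ will be decided in Proposition \ref{step}. We have
\[
\partial s=\partial s'=1+\jmath^2,\qquad \jmath s=s'\jmath,\qquad \jmath s'=s\jmath .
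\]
A product of two half circles is a small cycle, and so is zero. It follows that
\[
\tau=\jmath\otimes Q+s\otimes\bar U+s'\otimes U\quad\text{satisfies}\quad \partial\tau+\tau^2=Q^2 .
\]

Let $R(S)=\{r:I_r\not\subset S\}$. In any power of $\Hq$, let $O$ be the open set on which some coordinate has norm greater than $\frac12$. Put
\[
\KK_S=C_*(\Hq^{R(S)},O),
\]
graded so that its one-dimensional homology lies in degree $g_S$.

A chain $c$ in $G\times\M(S,T)$ defines a map $\KK_S\to\KK_T$ as follows. The image of $\sigma$ is parametrized by a point $(g,\gamma)$ of $c$, a point $v$ of $\sigma$, and a vector $v_r$ in the unit disk of $\ell_{p_r(\gamma)}$ for each crossed $r$. These data are sent to $g\cdot(v,(v_r))$. Here $\M(S,S)$ is a point. Composition of these maps corresponds to the product
\[
(g',\gamma')(g,\gamma)=(g'g,(g^{-1}\gamma')\circ\gamma).
\]
Let $m=\sum[\M_w]\otimes w$, summed over all $T\subsetneq S$ and all words. Breaking of trajectories gives $\partial m=m^2$. Moreover $m$ commutes with $\tau$, because $\jmath$ reverses the signs of the $y_i$ while $Q$ exchanges $a_i$ and $b_i$. So
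\[
D=\partial+\tau+m
\]
makes $\KK$ a cube. For the empty list this cube is $D_0$.

\begin{prop}\label{geometric}
For large $M$ and $n+2-4M\le d\le-2N$, we have $H_d(\Tot\,\KK)\cong H_{d+4M-2}(\CC^\inv)$, compatibly with $Q$.
\end{prop}

\begin{proof}
Define $\tilde\CC$ like $\CC$, with $\Sph$ in place of $\PP$. Grade it so that taking preimages, $x\mapsto\tilde x$, preserves degrees. It is a differential module over $C_*(G)$. For any such module we write $\Tot$ for its tensor product with $W$, with differential $x\mapsto\partial x+\tau x+xQ$. We construct chain maps
\[
\CC^\inv\longrightarrow\Tot\,\tilde\CC\longleftarrow\Tot\,\KK .
\]

The half circles kill every preimage $\tilde x$, so
\[
d(\tilde x\otimes1)=\partial\tilde x\otimes1+(1+\jmath)\tilde x\otimes Q .
\]
Hence $x\mapsto\tilde x\otimes1$ is a chain map on $\CC^\inv$, and by (F3) it respects $Q$ on homology. We claim that it is a quasi-isomorphism. Filtering by $|S|$ reduces the claim to the map $C_*(\Sph/S^1)^\inv\to\Tot\,C_*(\Sph)$. Both sides are homotopy invariant and satisfy Mayer--Vietoris for invariant open subsets of $\Sph$. Using a finite good cover of $\Sph/G$, we may replace $\Sph$ by a single orbit $G$.

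We must then show that the homology of $\Tot\,C_*(G)$ is $\F\cdot[G]$. The cokernel of right multiplication by $Q$ is $C_*(G)[U]$, with differential $\partial+(s+s')U$. Its homology is $H_1(G)=\F^2$. So the kernel and cokernel of $Q$ on the homology of $\Tot\,C_*(G)$ have total dimension two. The class $[G]$ is non-zero in the cokernel, and it lies in the kernel because $[G]Q=d[S^1]$. It therefore spans the cokernel. The homology is bounded above, so it is generated by $[G]$ over $\F[Q]$, which proves the claim.

For the second map, fix a smooth invariant function $\omega\geq0$ on $\Hq^N$ which vanishes on $O$ and has $\omega(0)=1$. Given $\sigma\in\KK_S$, take its product with a unit ball of $\Hq$ for each $r\le N$ outside $R(S)$, and with the unit sphere of $\Hq^{M-N}$. Map the product to $\Sph$ by normalizing $(v,\omega(v)z)$, where $v\in\Hq^N$ and $z$ lies in the sphere.

Chains in $O$ and the boundaries of the balls land in the unit sphere of $\Hq^N$. They give zero when $M>2N$. The coordinates constrained by $Z(S,T)$ range over full balls, so the resulting chain is transverse to $Z(S,T)$. The fiber product replaces those balls by the disks of $\ell_{p_r}$, which is the action of $m$. We have thus defined a $C_*(G)$-linear chain map of degree $4M-2$.

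On each summand this map takes the generator of homology to $[\Sph]$. Its cone on that summand has homology only in degree $g_S-1<n$. So the induced map of total complexes is an isomorphism on homology in target degrees at least $n$.
\end{proof}

\medskip
\textbf{Adding a triple.} Let $\KK$ be the geometric cube of a list, and let $\KK^+$ be that of the list extended by a triple $\tr=(i,j,k)$ with support $I$.

\begin{prop}\label{step}
For one of the two labelings of the half circles, independent of the list and of $\tr$, there is an equivalence $\Phi_\tr\KK\to\KK^+$.
\end{prop}

\begin{proof}
Let $p$ be the direction map of $\tr$. When $|I|=3$, the eight hexagons $\M_w$ with $S\setminus T=I$ are mapped by $p$ onto the octants of $S^2$. Let $\Xi\in C_4(\Hq,O)$ be the unit disk bundle of $\ell_p$ over their disjoint union. It does not depend on $\tr$, and we use the same chain when $|I|<3$.

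The faces of $\Xi$ over broken trajectories cancel in pairs, because $p$ depends only on the first piece. A generic point of the unit ball lies on exactly one line $\ell_p$. So $\Xi$ is a cycle generating $H_4(\Hq,O)$. The group $G$ acts on its domain, compatibly with the map to $\Hq$.

In the block notation of Lemma \ref{functor}, the cubes $\Phi_\tr\KK$ and $\KK^+$ have the same first diagonal block. Taking the product with $\Xi$ is an equivalence between their second diagonal blocks. It therefore suffices to find a homotopy $h$ between $\Xi\times B^+$ and the off-diagonal block of $\KK^+$. The equivalence is then $\left(\begin{smallmatrix}1&0\\h&\Xi\end{smallmatrix}\right)$.

\smallskip
\emph{Step 1: a universal complex.} For a monomial $f$, let $G_f$ be $S^1$ or $\jmath S^1$ according as the weight of $f$ is even or odd. Put
\[
\mathcal B=\bigoplus_{I\subset S,\ I\not\subset T}\ \bigoplus_{f,w}\ C_*\big((\Hq,O)\times G_f\times\M_w\big)\otimes fw .
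\]
Chains on $G\times\M$ multiply $\mathcal B$ on both sides, with $G$ also acting on $\Hq$ in the left multiplication. Give $\mathcal B$ the differential $\partial+[\tau+m,\,\cdot\,]$. An element of $\mathcal B$ defines maps $\KK_S\to\KK^+_T$, with the factor $\Hq$ supplying the new coordinate. Boundaries in $\mathcal B$ give null-homotopic maps.

Both maps that we wish to compare come from cycles in $\mathcal B$. The block of $\KK^+$ comes from
\[
\beta=\sum_w\{(x,1,\gamma):\gamma\in\M_w,\ x\in\ell_{p(\gamma)},\ |x|\le1\}\otimes w .
\]
The block $B^+$ is a polynomial in $U$ and the terms of $\tau+m$, so $\Xi\times B^+$ comes from an element $\beta'\in\mathcal B$. The computation in Lemma \ref{functor} is formal, and shows that $\beta'$ is a cycle. We will prove that $\beta$ and $\beta'$ are homologous.

\smallskip
\emph{Step 2: collapsing the trajectory spaces.} Collapse each $\M_w$ to a point. Since $\M_w$ is contractible, filtering by weight and by $|S\setminus T|$ shows that this is a quasi-isomorphism $\mathcal B\to\mathcal B_0$. It replaces $m$ by $\sum_l(a_l+b_l)\epsilon_l$. We abbreviate $a_l\epsilon_l$ and $b_l\epsilon_l$ to $a_l$ and $b_l$, so that $a_l^2=a_lb_l=b_l^2=0$. We also set $a_0=b_0=0$ and $\Sigma=\sum_{l\in I}(a_l+b_l)$.

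Let $\mathcal P$ be the span of the non-empty words with indices in $I$, and let
\[
\mathcal E=\bigoplus_fC_*\big((\Hq,O)\times G_f\big)\otimes f,\quad\text{with differential }\partial+[\tau,\,\cdot\,].
\]
For $l\notin I$, left and right multiplication by $a_l+b_l$ agree on $\mathcal E\otimes\mathcal P$. So $\mathcal E\otimes\mathcal P$ is a subcomplex of $\mathcal B_0$, with differential $\partial+[\tau,\,\cdot\,]+\Sigma$. It contains the image of $\beta'$, which is
\begin{equation}\label{betaprime}
\Xi\times\Big(\Sigma\hat U+(\jmath Q+a_i)(\jmath Q+a_j)(\jmath Q+a_k)+(\jmath Q)^3\Big),\qquad \hat U=U+(s\bar U+s'U)\jmath Q .
\end{equation}

It also contains the image of $\beta$. Indeed, suppose that $w$ has an index $l\notin I$, and let $w'$ be its subword with indices in $I$. The chain $p:\M_w\to S^2$ factors through $\M_{w'}$, so it is small. If $w$ has two such indices, its boundary is small for the same reason. If $l$ is the only one, the two faces on which $y_l$ moves first or last cancel, and the other faces map to $\partial\M_{w'}$. In both cases the chain is zero, and so is the disk bundle over it.

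We have reduced the problem to two cycles in $\mathcal E\otimes\mathcal P$, which we still call $\beta$ and $\beta'$. For $|I|=3$, neither the complex nor the cycles depend on the list or on $\tr$. The case $|I|<3$ is the quotient obtained by setting the variables in the zero positions of $\tr$ equal to zero. So we may assume that $|I|=3$.

\smallskip
\emph{Step 3: the octahedron.} The complex $(\mathcal P,\Sigma)$ is the simplicial cochain complex of the octahedral two-sphere. Let $\int:\mathcal E\otimes\mathcal P\to\mathcal E$ send the words of length three to $1$ and the others to $0$. This is a chain map. Filtering by weight shows that $e\mapsto e\Sigma$ is a quasi-isomorphism from $\mathcal E$ to its kernel.

We have $\int\beta=\Xi$ by the definition of $\Xi$, and $\int\beta'=\Xi$ by \eqref{betaprime}. Hence $\beta+\beta'$ is homologous to $e\Sigma$ for some cycle $e\in\mathcal E$ of the same degree as $\Xi Q^2$.

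Filter $\mathcal E$ by weight. The first page is $H_4(\Hq,O)\otimes H_*(S^1)\otimes W$, with differential $[Q,\,\cdot\,]$. By \eqref{HW}, the second page is $H_4(\Hq,O)\otimes H_*(S^1)\otimes\Rin$. Since $\Rin$ vanishes in degree $-3$, this page is spanned by $\Xi Q^2$ in the degree of $e$. So
\[
[\beta]=[\beta'+c\,\Xi Q^2\Sigma]
\]
for a universal constant $c\in\F$.

If $c=0$, we are done. If $c=1$, apply the automorphism of $W$ which fixes $Q$ and exchanges $U$ with $\bar U$. It carries $\tau$ to the element defined by the other labeling of the half circles. It fixes $\beta$, and by \eqref{betaprime} it carries $\beta'+\Xi Q^2\Sigma$ to the cycle $\beta'$ of the other labeling. For that labeling, $\beta$ and $\beta'$ are homologous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{step}, Lemma \ref{functor} and induction, there is an equivalence from $\Phi_{\tr_N}\cdots\Phi_{\tr_1}D_0$ to the geometric cube of the presentation. The diagonal entries of the former are all equal to $Q$. By \eqref{HW}, the homology of its total complex is finitely generated over $\F[V]$. It therefore agrees with its localization at $V$ in all sufficiently negative degrees. This localization is the homology of the complex in the theorem.

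Taking $M$ large in Propositions \ref{middle} and \ref{geometric}, we identify this homology with a shift of $\HSb_*(Y,\spin)$ in an arbitrarily long range of degrees, compatibly with $Q$. Both are finitely generated graded $\Rt$-modules, so they are isomorphic.
\end{proof}

\section{Examples}\label{examples}

Every list of triples presents some three-manifold. To see this, associate to a triple a map $T^3\to T^n$ as follows. A circle factor whose entry is $i\neq0$ gets the bounding spin structure and is mapped to the $i$th circle. A factor whose entry is $0$ gets the Lie structure and is collapsed. Only the product of three Lie structures has non-zero Rokhlin invariant, so the image of this map under \eqref{bordism} is the class of the elementary family.

Take the connected sum of these tori with $n$ copies of $S^1\times S^2$ mapping to the coordinate circles. Then kill a basis of the kernel of the map $H_1\to\Z^n$ by spin surgeries over $T^n$. The result has $H_1=\Z^n$ and the same bordism class. By (K2) and (K3), the given list is a presentation of it.

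In the examples below, $\bar D=Q+B$ with $B$ a matrix over $\F[Q]$, so we may change basis over $\F[Q]$. Write $\langle d\rangle$ for a shift up by $d$. A basis element of degree $d$ which $B$ does not involve contributes $\Rt\langle d\rangle$. A pair with $Be=e'Q^q$, $\deg e'=0$ and $q\le2$ contributes
\[
\mathcal J_q=W[V^{-1}]/Q^q\cong\Rt/Q^q\oplus(\Rt/Q^q)\langle2\rangle .
\]
For a list with a single triple we have $\Theta=0$, and the new block is
\[
B=(Q+\epsilon_i)(Q+\epsilon_j)(Q+\epsilon_k)+Q^3,\qquad\epsilon_0=0 .
\]

\medskip
\textbf{Manifolds with $b_1\le2$.} For $n=1$, the triple $(0,0,1)$ gives $Be_1=e_\emptyset Q^2$. So $\HSb_*=\mathcal J_2$, which is Lin's answer for zero surgery on the trefoil.

For $n=2$, the Rokhlin polynomial is $0$, $\lambda_1$ or $\lambda_1\lambda_2$, up to affine changes of variables and constants. In the last case the triple $(0,1,2)$ gives $Be_{12}=(e_\emptyset+e_1Q+e_2Q)Q$. The three modules are, respectively,
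\[
\Rt\oplus\Rt\langle1\rangle^{2}\oplus\Rt\langle2\rangle,\qquad
\mathcal J_2\oplus\mathcal J_2\langle1\rangle,\qquad
\Rt\langle1\rangle^{2}\oplus\mathcal J_1 .
\]

\medskip
\textbf{The three-torus.} Take $n=3$ and the triple $(1,2,3)$. With the abbreviations of Step 2 above, the new block before setting $a_i=b_i=1$ is
\begin{equation}\label{once}
U\Sigma+Q^2(a_1+b_2+a_3)+Q(b_1b_2+b_1a_3+a_2a_3)+a_1a_2a_3 .
\end{equation}
It specializes to
\[
P=Q^2(\epsilon_1+\epsilon_2+\epsilon_3)+Q(\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)+\epsilon_1\epsilon_2\epsilon_3 .
\]
The top and bottom generators cancel. This leaves $\Rt\langle1\rangle^3\oplus\Rt\langle2\rangle^3$, in agreement with \cite{Lin1,Lin2}.

\medskip
\textbf{Triple cup product two.} Let $Y$ be presented by two copies of $(1,2,3)$. Its triple cup product is $2$ and its Rokhlin map is constant. We apply \eqref{rec} to the matrix with block \eqref{once}. The first diagonal block is the single entry $Q$, so $\hat U'=U$. The off-diagonal blocks of $X_1,X_2,X_3$ are
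\begin{align*}
B_1&=\bar Ua_1+Qa_2a_3+a_1a_2a_3,\\
B_2&=Ua_2+Q(b_1a_3+a_2a_3)+a_1a_2a_3,\\
B_3&=\bar Ua_3+Q(b_1b_2+b_1a_3+a_2a_3)+a_1a_2a_3 .
\end{align*}
The off-diagonal block of $X_1X_2X_3$ is $B_1Q^2+X_1''B_2Q+X_1''X_2''B_3$. Its three summands specialize to
\begin{gather*}
Q^2\bar U\epsilon_1+Q^3\epsilon_2\epsilon_3+Q^2\epsilon_1\epsilon_2\epsilon_3,\\
Q^2\bar U\epsilon_2+Q\bar U\epsilon_1\epsilon_2+Q^3\epsilon_2\epsilon_3+Q^2\epsilon_1\epsilon_2\epsilon_3,\\
Q^2\bar U\epsilon_3+Q\bar U(\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)+\bar U\epsilon_1\epsilon_2\epsilon_3 ,
\end{gather*}
whose sum is $P\bar U$. The final block is thus $PU+P\bar U=PQ^2$. As a check, \eqref{euler} shows that the integral of $u^2$ over $S^2$ is $Q^2$. We conclude that
\[
\HSb_*(Y,\spin)\cong\Rt\langle1\rangle^3\oplus\Rt\langle2\rangle^3\oplus\mathcal J_2 .
\]

This module has rank $22$ over $\F[V^{-1},V]$. The manifold $\#^3S^1\times S^2$ is presented by the empty list, and its module has rank $24$. Both manifolds have even triple cup product and constant Rokhlin map. This proves the last assertion of Theorem \ref{modfour}.

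Two of these examples differ from statements in Section 3 of the arXiv version of \cite{Lin2}. There the Rokhlin map is taken to be affine when $b_1=2$, and an even triple cup product is treated like a vanishing one when $b_1=3$. The main theorem of \cite{Lin2} is not affected.

\begin{thebibliography}{LME}

\bibitem[Bar]{Bar} D.~Baraglia, \emph{The mod 2 Seiberg--Witten invariants of spin structures and families of spin structures}, arXiv:2303.06883.

\bibitem[BC]{BC} J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007).

\bibitem[Bro]{Bro} E.~H.~Brown, Jr., \emph{Twisted tensor products, I}, Ann. of Math. 69 (1959).

\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Lid]{Lid} T.~Lidman, \emph{Heegaard Floer homology and triple cup products}, arXiv:1011.4277.

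\bibitem[Lin1]{Lin1} F.~Lin, \emph{A Morse--Bott approach to monopole Floer homology and the Triangulation conjecture}, Mem. Amer. Math. Soc. 255 (2018); arXiv:1404.4561.

\bibitem[Lin2]{Lin2} F.~Lin, \emph{$\mathrm{Pin}(2)$-monopole Floer homology and the Rokhlin invariant}, Compos. Math. 154 (2018); arXiv:1708.07879.

\bibitem[LME]{LME} F.~Lin and M.~Miller Eismeier, \emph{Monopoles, twisted integral homology, and Hirsch algebras}, Geom. Topol. 28 (2024); arXiv:2108.00984.

\bibitem[Sto]{Sto} M.~Stoffregen, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. 156 (2020).

\bibitem[Tur]{Tur} V.~Turaev, \emph{Cohomology rings, linking forms and invariants of spin structures of three-dimensional manifolds}, Math. USSR-Sb. 48 (1984).

\end{thebibliography}

\end{document}
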